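\documentclass[11pt]{amsproc}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\ov}{\overline}

\begin{document}

\title{A degree bound and the realization of Jack functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Cai and Jing that builds a Jack
function of any shape from Jack functions of rectangular shapes. The Pieri
formula is replaced by a degree bound that follows from one Newton-type
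identity, and nothing about Jack functions is assumed beyond their definition.
The same identity gives the constant in the realization. We also include a
short proof of the vertex operator formula for rectangles, and recover the
basis of vertex operator products.
\end{abstract}
\maketitle

\section{Introduction}

Jack functions of rectangular shapes have unusually explicit descriptions.
They are singular vectors of the Virasoro algebra \cite{MY}, they are given by
hyperdeterminants \cite{Ma}, and they are produced by powers of one component
of a vertex operator \cite{CJ1}. Cai and Jing \cite[Section 4.3]{CJ2} passed
from rectangles to all shapes. They attached to each partition $\la$ a sequence
of rectangles $R_1,\dots,R_k$, and proved that $Q_\la$ is a nonzero multiple of
\[
(\cdots((Q_{R_k}^*Q_{R_{k-1}})^*Q_{R_{k-2}})^*\cdots)^*Q_{R_1},
\]
where $f^*$ is the adjoint of multiplication by $f$. The substance of the
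theorem is that, for a rectangle $R$ and $\nu\subset R$ with complement
$\ov\nu$,
\begin{equation}\label{E:key}
Q_\nu^*Q_R\ \text{ is a nonzero multiple of }\ Q_{\ov\nu}.
\end{equation}

The proofs of (\ref{E:key}) known to us all rely on a structure theorem for
Jack functions of arbitrary shapes. The original one \cite[Theorem 4.7]{CJ2}
uses both the support and the coefficients in Stanley's Pieri formula \cite{S}.
Bravi and Gandini \cite{BG} use Stanley's tableau formula for skew Jack
functions. Alexandersson and Mickler \cite{AM} compute the coefficient from an
identity coming from the Nazarov--Sklyanin Lax operator. One can also deduce
(\ref{E:key}) quickly from the orthogonality of Jack polynomials on the torus
\cite[VI.10]{M}, which underlies the integral formulas of \cite{AMOS}. The
difficulty then lies in the orthogonality theorem.

In this paper we show that no such theorem is needed. The generating series of
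the one-row functions $q_m$ is a power of that of the elementary functions
$e_n$. Differentiating this relation and comparing leading coefficients, we
obtain the following rule:
\begin{quote}
\emph{a product of $i$ of the $q_m^*$ and $j$ of the $e_n^*$ cannot remove more
boxes from $Q_R$ than are covered by $i$ rows and $j$ columns of $R$.}
\end{quote}
This rule yields (\ref{E:key}) and its coefficient. We use no Pieri, tableau or
norm formula, no duality, no eigenoperator and no second orthogonality
relation. The one nontrivial fact that we quote is the existence of Jack
functions, which is needed to state the theorem.

Several ingredients come from earlier work. The rectangular filtration, and the
device of exchanging two partitions to turn a dominance inequality into an
equality, are from \cite{CJ2}. The hyperplane condition in Lemma \ref{L:degree}
was introduced by Sergeev and Veselov \cite{SV1,SV2}, who also studied leading
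terms of polynomials satisfying it. It holds for the super-Jack polynomials of
\cite{KOO}, and our rule is essentially a bound on the degree of skew
super-Jack polynomials. Identity (\ref{E:split}) is a $q=1$ form of Cai's
splitting formula \cite[Section 4]{C}. What we contribute is the direct proof of
the rule, and its use in place of the Pieri formula.

Section 2 fixes the notation and identifies the rectangular Jack functions with
vertex operator products. Section 3 proves the degree bound, and Section 4
deduces the realization. As an identity among Jack functions, the theorem does
not depend on Section \ref{S:Fock}.

\section{Jack functions of rectangular partitions}

We follow the notation of \cite{M}. A partition $\la$ has weight $|\la|$,
length $l(\la)$ and conjugate $\la'$, and it is identified with its diagram.
The dominance order on partitions of equal weight is written $\leq$. For a
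rectangle $R=(r^s)$ and $\nu\subset R$, the \emph{complement} of $\nu$ is
$\ov\nu=(r-\nu_s,\dots,r-\nu_1)$. Since
$\ov\nu_1+\dots+\ov\nu_i=ir-|\nu|+\nu_1+\dots+\nu_{s-i}$, complementation
preserves the dominance order.

Throughout, $\al$ is either an indeterminate or a positive real number, and
$\Lambda$ is the algebra of symmetric functions over $K=\mathbb Q(\al)$. Its
scalar product is
$\langle p_\la,p_\mu\rangle=\delta_{\la\mu}z_\la\al^{-l(\la)}$. This is the
convention of Sections 2 and 3 of \cite{CJ2}; replacing $\al$ by $\al^{-1}$
gives that of Section 4 there. The map $f\mapsto f^*$ is linear, and
$(fg)^*=f^*g^*$. Set
\begin{align*}
Y(u)&=\exp\Big(\al\sum_{n\geq1}\frac{p_n}{n}u^n\Big)=\sum_{m\geq0}q_mu^m,\\
E(v)&=\exp\Big(-\sum_{n\geq1}\frac{p_n}{n}v^n\Big)=\sum_{n\geq0}(-1)^ne_nv^n.
\end{align*}
The products $q_\la=\prod_iq_{\la_i}$ form the basis dual to the monomial basis
$m_\la$, and $e_{\la'}=\prod_je_{\la'_j}$ equals $m_\la$ plus a combination of
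the $m_\mu$ with $\mu<\la$ \cite[VI.10 and I.2]{M}.

The Jack functions $P_\la$ are the orthogonal basis in which $P_\la$ equals
$m_\la$ plus a combination of the $m_\mu$ with $\mu<\la$ \cite[VI.10]{M}. The
dual basis is $Q_\la=P_\la/\langle P_\la,P_\la\rangle$. For $\al>0$ the scalar
product is positive definite, so these functions specialize without poles.
The coefficient of $q_\rho$ in $Q_\nu$ is $\langle Q_\nu,m_\rho\rangle$, which
is the coefficient of $P_\nu$ in $m_\rho$. Hence
\begin{equation}\label{E:tri}
Q_\nu\in q_\nu+\sum_{\rho>\nu}Kq_\rho,\qquad
P_\mu\in e_{\mu'}+\sum_{\ka<\mu}Ke_{\ka'}.
\end{equation}
In particular $e_s^r=e_{R'}$ equals $P_R$ plus lower Jack functions, so
$\langle e_s^r,Q_R\rangle=1$.

\begin{lemma}\label{L:ideal}
For $R=(r^s)$, let $I_R$ be the ideal generated by the $q_m$ with $m>r$ and the
$e_n$ with $n>s$. Then $I_R$ is spanned by the $Q_\mu$ with $\mu\not\subset R$.
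In particular $g^*Q_R=0$ for all $g\in I_R$.
\end{lemma}
\begin{proof}
The $q_m$ with $m>r$ generate the span of the $q_\mu$ with $\mu_1>r$. This set
of partitions is closed upward in dominance, so by (\ref{E:tri}) the
corresponding $Q_\mu$ have the same span. The $e_n$ with $n>s$ generate the
span of the $e_{\mu'}$ with $l(\mu)>s$. This set is closed downward, so the
corresponding $P_\mu$ have the same span. The last assertion holds because
$Q_R$ is orthogonal to the ideal $I_R$.
\end{proof}

\subsection{The Fock space and rectangular vertex operators}\label{S:Fock}
In this subsection $\al$ is a positive integer, as the vertex operators of
\cite{CJ1,CJ2} require. The Fock space is spanned by the vectors
$f\otimes e^{mh}$ with $f\in\Lambda$ and $m\in\frac12\mathbb Z$. The Jack
vertex operator is
\[
X(z)=\sum_nX_{-n}z^n
=Y(z)\,A\,\exp\Big(-2\al\sum_{n\geq1}\frac{p_n^*}{n}z^{-n}\Big),
\]
where $p_n^*=n\al^{-1}\partial/\partial p_n$ and
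$A(f\otimes e^{mh})=z^{(2m+1)\al}f\otimes e^{(m+1)h}$. Put
\[
\Delta_s=\prod_{1\leq a\neq b\leq s}(1-z_a/z_b)^\al,\qquad
d_s=\frac{(s\al)!}{(\al!)^s},\qquad \epsilon_s=(-1)^{\al s(s-1)/2}.
\]
For $\la$ of length $s$, define $X'_{-\la}\in\Lambda$ by
\[
X_{-\la_1}\cdots X_{-\la_s}(1\otimes e^{-sh/2})
=\epsilon_sd_s\,X'_{-\la}\otimes e^{sh/2}.
\]

Moving the last factor of $X(z_a)$ past $Y(z_b)$ produces $(1-z_b/z_a)^{2\al}$,
and the operators $A$ together contribute $\prod_{a<b}(z_a/z_b)^\al$. Therefore
\[
X(z_1)\cdots X(z_s)(1\otimes e^{-sh/2})
=\epsilon_s\Delta_s\,Y(z_1)\cdots Y(z_s)\otimes e^{sh/2}.
\]
The duality of $q_\la$ and $m_\la$ says that
$\langle g,Y(z_1)\cdots Y(z_s)\rangle=g(z_1,\dots,z_s)$. Writing $[z^\la]$ for
the coefficient of $z^\la$, we get
\begin{equation}\label{E:pair}
\langle g,X'_{-\la}\rangle=d_s^{-1}\,[z^\la]\,\Delta_s\,g(z_1,\dots,z_s)
\qquad(g\in\Lambda).
\end{equation}

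The next result is known \cite{MY,CJ1,CJ2}. We prove it so that the paper is
self-contained.

\begin{proposition}\label{P:rect}
For every rectangle $R=(r^s)$ we have $X'_{-R}=Q_R$.
\end{proposition}
\begin{proof}
For $m\geq0$, expansion at $t=\infty$ shows that $q_m(z_1,\dots,z_s)$ is the
sum of the residues of $t^{m+s\al-1}\prod_b(t-z_b)^{-\al}dt$ at
$z_1,\dots,z_s$. At $z_a$, substitute $t=z_a(1+x)$ and $y_b=z_a/z_b$, and
multiply by $\Delta_s$. This gives
\begin{equation}\label{E:split}
\Delta_s\,q_m(z_1,\dots,z_s)=\sum_{a=1}^sz_a^m\,\Delta^{(a)}B_a,
\end{equation}
where $\Delta^{(a)}$ is $\Delta_{s-1}$ in the variables other than $z_a$, and
\[
B_a=[x^{\al-1}]\,(1+x)^{m+s\al-1}
\prod_{b\neq a}(1-y_b)^\al\Big(1-\frac{xy_b}{1-y_b}\Big)^{-\al}.
\]
Only powers of $x$ below $\al$ matter, so the denominators cancel. Thus $B_a$
is a polynomial in the $y_b$, with constant term $\binom{m+s\al-1}{\al-1}$.

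It follows that every monomial in (\ref{E:split}) has some exponent at least
$m$. So for $m>r$ and any polynomial $g$, the monomial $z^R$ does not occur in
$\Delta_sq_mg$. Also $e_n(z_1,\dots,z_s)=0$ for $n>s$. By (\ref{E:pair}),
$X'_{-R}$ is orthogonal to $I_R$. It has degree $rs$, so Lemma \ref{L:ideal}
gives $X'_{-R}=cQ_R$, where
$c=\langle e_s^r,X'_{-R}\rangle=d_s^{-1}[z^0]\Delta_s$. Finally,
(\ref{E:split}) with $m=0$ gives
\[
[z^0]\Delta_s=s\binom{s\al-1}{\al-1}[z^0]\Delta_{s-1}
=\binom{s\al}{\al}[z^0]\Delta_{s-1}.
\]
Hence $[z^0]\Delta_s=d_s$, which is Dyson's constant term, and $c=1$.
\end{proof}

\section{A degree bound}

Since $Y=E^{-\al}$, we have
\begin{equation}\label{E:ode}
Y'(t)E(t)+\al Y(t)E'(t)=0.
\end{equation}
In terms of coefficients, this is the Newton-type identity
\begin{equation}\label{E:newton}
\sum_{m+n=N}(-1)^n(m+\al n)\,q_me_n=0.
\end{equation}

\begin{lemma}\label{L:degree}
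Let $F(u_1,\dots,u_i;v_1,\dots,v_j)$ be a polynomial with coefficients in a
$K$-vector space, such that for all $a,b$
\begin{equation}\label{E:hyper}
(\partial_{u_a}+\al\,\partial_{v_b})F=0\quad\text{when }u_a=v_b.
\end{equation}
Suppose that $F$ has degree at most $r$ in each $u_a$ and at most $s$ in each
$v_b$, where $r\geq j$. Then the total degree of $F$ is at most $js+i(r-j)$.
\end{lemma}
\begin{proof}
The hypotheses pass to homogeneous components, so let $F$ be homogeneous and
nonzero. The cases $i=0$ and $j=0$ are trivial. We use induction on $i$, for
all $s$ at once. Write $F=u_i^mG+(\text{lower powers of }u_i)$, with $G\neq0$
free of $u_i$. Then $G$ satisfies the hypotheses with $i-1$ in place of $i$.
If $m=0$ we are done, because $r\geq j$.

Let $m>0$. Take $a=i$ in (\ref{E:hyper}) and put $u_i=v_b=t$. The coefficient
of $t^{m+s-1}$ is $(m+\al s)\,[v_b^s]G$, so $[v_b^s]G=0$. Thus $G$ has degree
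at most $s-1$ in every $v_b$, and by induction
\[
\deg F=m+\deg G\leq r+j(s-1)+(i-1)(r-j)=js+i(r-j).\qedhere
\]
\end{proof}

For $R=(r^s)$, $0\leq i\leq s$ and $0\leq j\leq r$, let
\[
D(i,j)=ir+js-ij
\]
be the number of boxes covered by $i$ rows and $j$ columns of $R$.

\begin{proposition}\label{P:bound}
Let $g=q_{m_1}\cdots q_{m_i}e_{n_1}\cdots e_{n_j}$, with nonnegative
subscripts. If $\deg g>D(i,j)$, then $g^*Q_R=0$.
\end{proposition}
\begin{proof}
Up to sign, $g^*Q_R$ is the coefficient of a monomial of degree $\deg g$ in
\[
F=\big(Y(u_1)\cdots Y(u_i)E(v_1)\cdots E(v_j)\big)^*Q_R.
\]
By Lemma \ref{L:ideal}, $F$ has degree at most $r$ in each $u_a$ and at most
$s$ in each $v_b$. By (\ref{E:ode}) it satisfies (\ref{E:hyper}). Now apply
Lemma \ref{L:degree}.
\end{proof}

\section{Complementary partitions and the rectangular filtration}

\subsection{Removing a partition from a rectangle}
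For $\nu\subset R=(r^s)$, set
\[
b_R(\nu)=\prod_{(i,j)\in\nu}\frac{j-1+\al(s-i+1)}{j+\al(s-i)}.
\]
All numerators and denominators here are nonzero. Up to normalization, the
following statement is \cite[Theorem 4.7]{CJ2}.

\begin{theorem}\label{T:complement}
For $\nu\subset R$ we have $Q_\nu^*Q_R=b_R(\nu)\,Q_{\ov\nu}$.
\end{theorem}
\begin{proof}
We first show that, for $\rho,\ka\subset R$ with $|\rho|+|\ka|=rs$,
\begin{equation}\label{E:dom}
\langle q_\rho e_{\ka'},Q_R\rangle\neq0\quad\Longrightarrow\quad\rho\leq\ov\ka.
\end{equation}
Given $1\leq i\leq s$, put $j=\ka_{s+1-i}$. Counting the first $j$ columns of
$\ka$ by rows,
\[
\ka'_1+\dots+\ka'_j=(s-i)j+\ka_{s+1-i}+\dots+\ka_s
=D(i,j)-(\ov\ka_1+\dots+\ov\ka_i).
\]
The factor $g=q_{\rho_1}\cdots q_{\rho_i}e_{\ka'_1}\cdots e_{\ka'_j}$ of
$q_\rho e_{\ka'}$ has $g^*Q_R\neq0$. So Proposition \ref{P:bound} gives
$\rho_1+\dots+\rho_i\leq\ov\ka_1+\dots+\ov\ka_i$, which proves (\ref{E:dom}).

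The coefficient of $Q_\mu$ in $Q_\nu^*Q_R$ is $\langle Q_\nu P_\mu,Q_R\rangle$.
By Lemma \ref{L:ideal} we need only consider $\mu\subset R$ with
$|\mu|+|\nu|=rs$. Expand $Q_\nu P_\mu$ by (\ref{E:tri}), and consider a term
$q_\rho e_{\ka'}$ that is not orthogonal to $Q_R$. Dominance gives
$l(\rho)\leq s$ and $\ka_1\leq r$, and Lemma \ref{L:ideal} gives $\rho_1\leq r$
and $l(\ka)\leq s$. So (\ref{E:dom}) applies, and
\begin{equation}\label{E:chain}
\nu\leq\rho\leq\ov\ka\leq\ov\mu.
\end{equation}
Thus a nonzero coefficient forces $\nu\leq\ov\mu$. As $Q_\mu P_\nu$ is a
nonzero multiple of $Q_\nu P_\mu$, it also forces $\mu\leq\ov\nu$, that is,
$\ov\mu\leq\nu$. Hence only $\mu=\ov\nu$ can occur, and then (\ref{E:chain})
leaves only the term with $\rho=\nu$ and $\ka=\ov\nu$. We have shown that
\[
Q_\nu^*Q_R=w(\nu)Q_{\ov\nu},\qquad
w(\nu)=\Big\langle\prod_{a=1}^sq_{\nu_a}\prod_{c=1}^re_{s-\nu'_c},\ Q_R\Big\rangle.
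\]

It remains to compute $w(\nu)$. We know that
$w(\emptyset)=\langle e_s^r,Q_R\rangle=1$. Let $\nu^-$ be obtained from $\nu$
by removing a corner box $(i,j)$, so that $\nu_i=j$ and $\nu'_j=i$. Put
\[
g=\prod_{a<i}q_{\nu_a}\prod_{c>j}e_{s-\nu'_c},\qquad
\tilde g=\prod_{a>i}q_{\nu_a}\prod_{c<j}e_{s-\nu'_c}.
\]
Then $w(\nu)=\langle q_je_{s-i}\,g\tilde g,Q_R\rangle$ and
$w(\nu^-)=\langle q_{j-1}e_{s-i+1}\,g\tilde g,Q_R\rangle$.

The boxes of $\nu$ above row $i$, together with the boxes of $R-\nu$ to the
right of column $j$, fill exactly the first $i-1$ rows and the last $r-j$
columns of $R$. Hence $\deg g=D(i-1,r-j)$, and
\[
D(i,r-j)=\deg g+j,\qquad D(i-1,r-j+1)=\deg g+s-i+1.
\]
By Proposition \ref{P:bound}, $(q_mg)^*Q_R=0$ for $m>j$, and $(e_ng)^*Q_R=0$
for $n>s-i+1$. Now multiply (\ref{E:newton}) with $N=j+s-i$ by $g\tilde g$ and
pair with $Q_R$. Only the terms with $m=j$ and $m=j-1$ survive, and they give
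\[
\big(j+\al(s-i)\big)\,w(\nu)=\big(j-1+\al(s-i+1)\big)\,w(\nu^-).
\]
By induction on $|\nu|$, $w(\nu)=b_R(\nu)$.
\end{proof}

\subsection{Jack functions of general shapes}

\begin{definition}[\cite{CJ2}]
Let $\la$ be a nonempty partition with $k$ distinct nonzero parts. Put
$\la^{(1)}=\la$. For $1\leq i\leq k$, let $R_i$ be the smallest rectangle
containing $\la^{(i)}$, and let $\la^{(i+1)}$ be the complement of $\la^{(i)}$
in $R_i$. The sequence $(R_1,\dots,R_k)$ is the \emph{rectangular filtration}
of $\la$.
\end{definition}

If the distinct nonzero parts of $\la$ are $a_1>\dots>a_k$, then those of
$\la^{(2)}$ are $a_1-a_k>\dots>a_1-a_2$. So each step lowers their number by
one, and $\la^{(k)}=R_k$. We can now prove the realization theorem.

\begin{theorem}\label{T:main}
Let $(R_1,\dots,R_k)$ be the rectangular filtration of $\la$, and let
$f_i=Q_{R_i}$. Then
\[
Q_\la=c'_\la(\al)\,(\cdots((f_k^*f_{k-1})^*f_{k-2})^*\cdots f_2)^*f_1,
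\qquad
c'_\la(\al)=\prod_{i=1}^{k-1}b_{R_i}\big(\la^{(i+1)}\big)^{-1}.
\]
The constant is a nonzero rational function of $\al$, with no zero or pole on
$\al>0$. When $\al$ is a positive integer, $f_i$ is the vertex operator product
$X'_{-R_i}$.
\end{theorem}
\begin{proof}
We have $f_k=Q_{\la^{(k)}}$, and Theorem \ref{T:complement} gives
\[
Q_{\la^{(i+1)}}^*f_i=b_{R_i}\big(\la^{(i+1)}\big)\,Q_{\la^{(i)}}.
\]
Apply this for $i=k-1,\dots,1$. The last assertion is Proposition \ref{P:rect}.
\end{proof}

\begin{example}
For $\la=(3,2,1)$ we find $\la^{(2)}=(2,1)$ and $\la^{(3)}=(1)$. The filtration
is $((3^3),(2^2),(1))$, and
\[
\big(Q_{(1)}^*Q_{(2^2)}\big)^*Q_{(3^3)}
=\frac{6\al^3(1+3\al)}{(1+\al)^3(1+2\al)}\,Q_{(3,2,1)}.
\]
\end{example}

\begin{remark}
The argument also applies to Macdonald functions, which were treated in
\cite{C}. There the one-row generating series satisfies
$Y(x)E(x)=Y(qx)E(tx)$. Condition (\ref{E:hyper}) is replaced by the condition
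that $F$ takes the same value at $(u_a,v_b)=(x,x)$ and at $(qx,tx)$. Every
factor $m+\al n$ in Sections 3 and 4 becomes $1-q^mt^n$, and the proofs of
Theorem \ref{T:complement} and of the identity in Theorem \ref{T:main} are
otherwise unchanged.
\end{remark}

\subsection{The basis of vertex operator products}
The basis theorem of \cite[Section 3.3]{CJ2} now follows in a few lines.

\begin{corollary}
Let $\la$ have length $s\geq1$, let $R=(\la_1^s)$, and let $N_\la$ be the
number of distinct rearrangements of $(\la_1,\dots,\la_s)$. For every positive
integer $\al$,
\[
X'_{-\la}=N_\la^{-1}\,m_{\ov\la}^*\,Q_R.
\]
The right side is rational in $\al$, and so extends $X'_{-\la}$ to all the
parameters considered here. For each of them, the $X'_{-\la}$ together with $1$
form a basis of $\Lambda$.
\end{corollary}
\begin{proof}
For $g\in\Lambda$ the Laurent polynomial $\Delta_sg$ is symmetric, so
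$[z^R]\,m_{\ov\la}\Delta_sg=N_\la[z^\la]\,\Delta_sg$. The formula follows from
(\ref{E:pair}) and Proposition \ref{P:rect}. Next, $m_{\ov\la}$ is a nonzero
multiple of $Q_{\ov\la}$ plus a combination of the $Q_\mu$ with $\mu<\ov\la$.
By Lemma \ref{L:ideal} and Theorem \ref{T:complement}, $X'_{-\la}$ is therefore
a nonzero multiple of $Q_\la$ plus a combination of the $Q_\ka$ with $\ka<\la$.
\end{proof}

\begin{thebibliography}{AMOS}

\bibitem[AM]{AM} P. Alexandersson and R. Mickler, \emph{New cases of the strong
Stanley conjecture}, arXiv:2309.13870.

\bibitem[AMOS]{AMOS} H. Awata, Y. Matsuo, S. Odake and J. Shiraishi,
\emph{Excited states of the Calogero--Sutherland model and singular vectors of
the $W_N$ algebra}, Nuclear Phys. B 449 (1995), 347--374.

\bibitem[BG]{BG} P. Bravi and J. Gandini, \emph{Some combinatorial properties of
skew Jack symmetric functions}, Electron. J. Combin. 29 (2022), no. 2, P2.24.

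\bibitem[C]{C} T. W. Cai, \emph{Macdonald symmetric functions of rectangular
shapes}, J. Combin. Theory Ser. A 128 (2014), 162--179; arXiv:1308.3821.

\bibitem[CJ1]{CJ1} W. Cai and N. Jing, \emph{On vertex operator realizations of
Jack functions}, J. Algebraic Combin. 32 (2010), 579--595.

\bibitem[CJ2]{CJ2} W. Cai and N. Jing, \emph{Jack vertex operators and
realization of Jack functions}, J. Algebraic Combin. 39 (2014), 53--74;
arXiv:1108.2007.

\bibitem[KOO]{KOO} S. Kerov, A. Okounkov and G. Olshanski, \emph{The boundary of
the Young graph with Jack edge multiplicities}, Int. Math. Res. Not. (1998),
no. 4, 173--199.

\bibitem[M]{M} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem[Ma]{Ma} S. Matsumoto, \emph{Hyperdeterminantal expressions for Jack
functions of rectangular shapes}, J. Algebra 320 (2008), 612--632.

\bibitem[MY]{MY} K. Mimachi and Y. Yamada, \emph{Singular vectors of the
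Virasoro algebra in terms of Jack symmetric polynomials}, Comm. Math. Phys. 174
(1995), 447--455.

\bibitem[S]{S} R. P. Stanley, \emph{Some combinatorial properties of Jack
symmetric functions}, Adv. Math. 77 (1989), 76--115.

\bibitem[SV1]{SV1} A. N. Sergeev and A. P. Veselov, \emph{Deformed quantum
Calogero--Moser problems and Lie superalgebras}, Comm. Math. Phys. 245 (2004),
249--278.

\bibitem[SV2]{SV2} A. N. Sergeev and A. P. Veselov, \emph{Generalised
discriminants, deformed quantum Calogero--Moser system and Jack polynomials},
arXiv:math-ph/0307036.

\end{thebibliography}

\end{document}
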